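\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amssymb}
\title{Bounding Poisson traces on symplectic quotient singularities by the coinvariant algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Sym}{\operatorname{\mathsf{Sym}}}
\newcommand{\Lie}{\operatorname{\mathsf{Lie}}}
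\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\topdeg}{\operatorname{topdeg}}

\begin{document}
\begin{abstract}
Let $G$ be an arbitrary finite subgroup of $\Sp_{2n}(\CC)$, and let $\tau$ be the first degree in which its coinvariant algebra vanishes. We prove that Poisson traces on $\CC^{2n}/G$, and more generally functionals on all polynomials which kill brackets with invariants, have degree at most $2n\tau-4$. This gives a bound which is polynomial in $n$ and linear in the degrees of the invariants, with no assumption that $G$ preserves a Lagrangian subspace. The bound is attained by every nontrivial finite subgroup of $\SL_2(\CC)$, and a refinement of it is attained in every dimension. We also bound the dimension of the space of these functionals by that of the coinvariant algebra. For fixed $n$, both results give the optimal order of growth in terms of the orders of the elements of $G$.
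\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A \emph{Poisson trace} on a complex Poisson algebra $A$ is a linear functional vanishing on $\{A,A\}$, i.e., an element of the dual of the zeroth Poisson homology $\HP_0(A):=A/\{A,A\}$. This paper concerns the invariant ring $A=\cO_V^G$, where $V$ is a symplectic vector space of dimension $2n>0$ and $G<\Sp(V)$ is finite. Our results hold for the graded vector space
\[
\HP_0(\cO_V^G,\cO_V):=\cO_V/\{\cO_V^G,\cO_V\},
\]
and therefore also for its $G$-invariant part, which is $\HP_0(\cO_V^G)$.

This space is finite-dimensional by a theorem of Berest, Etingof, and Ginzburg \cite[\S 7]{BEG}; see also \cite{ES}. Each graded piece can be found by linear algebra, so computing it comes down to knowing its top degree. Etingof, Gong, Pacchiano, Ren, and Schedler \cite{EGPRS} gave two ways to bound that degree. The first, in \cite[\S 3]{EGPRS}, requires a $G$-stable decomposition $V=X\oplus Y$ into Lagrangians. It yields
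\begin{equation}\label{e:lagr}
\topdeg \HP_0(\cO_V^G,\cO_V)\leq 2\sum_{i=1}^n (d_i-2)
\end{equation}
whenever $\cO_Y^G$ contains a homogeneous regular sequence of degrees $d_1,\ldots,d_n$. For symmetric groups this goes back to Mathieu \cite{Mat}; see also \cite{RS}. The second, in \cite[\S 4]{EGPRS}, applies to every $G$, and locates the degrees among the eigenvalues of a matrix. That matrix has to be computed for each group by a Gr\"obner basis calculation, and no general estimate of its eigenvalues is given.

The Lagrangians enter the proof of \eqref{e:lagr} through the bigrading they induce, and that proof does not apply even to the nonabelian subgroups of $\SL_2(\CC)$. Our main goal is a bound in terms of the degrees of invariants which holds for all $G$. Let
\[
B_G:=\cO_V/(\cO_V^G)_+\cO_V
\]
be the coinvariant algebra, and set $\tau(G):=\topdeg B_G+1$. If $V^G\neq 0$, then bracketing with an invariant linear function is surjective and $\HP_0(\cO_V^G,\cO_V)=0$. We therefore assume throughout that $V^G=0$.

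\begin{theorem}\label{t:main}
For every finite $G<\Sp(V)$ with $V^G=0$,
\[
\topdeg \HP_0(\cO_V^G,\cO_V)\leq 2n\,\tau(G)-4.
\]
In particular, if $\cO_V^G$ contains a homogeneous regular sequence of degrees $d_1,\ldots,d_{2n}$, then the top degree is at most $2n\sum_{i}(d_i-1)-4$. When $n=1$, the first bound is an equality for every $G$.
\end{theorem}

The order of $G$ does not enter. For example, for the wreath product of a fixed finite subgroup of $\SL_2(\CC)$ with $S_n$ the bound is $O(n^3)$, although the group has more than $n!$ elements. We deduce Theorem \ref{t:main} from a finer bound in terms of the syzygies of the invariants (Theorem \ref{t:rho}), which is attained for every $n$.

For the dimension, \cite[\S 2]{EGPRS} gives the bound $\prod_{i=1}^{2n}(d_i-1)$, and hence $|G|^2$ for complex reflection groups. We show that the coinvariant algebra controls the dimension as well.

\begin{theorem}\label{t:dim}
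For every $d\geq 0$, $\ \dim \HP_0(\cO_V^G,\cO_V)_{\leq d}\leq \dim (B_G)_{\leq d}$.
\end{theorem}

With Haiman's theorem \cite{Hai}, this replaces $|G|^2$ by $3^n|G|$ for $S_{n+1}$ and by $6^n|G|$ for $G(m,1,n)$. In a fixed dimension, the two theorems determine how large the space of traces can be.

\begin{corollary}\label{c:fixed}
Let $\mu(G)$ be the largest order of an element of $G$. There is a constant $c_n$, depending only on $n$, such that, for all $d\geq0$,
\[
\topdeg \HP_0(\cO_V^G,\cO_V)\leq c_n\,\mu(G),\qquad
\dim \HP_0(\cO_V^G,\cO_V)_{\leq d}\leq c_n\min\{d+1,\mu(G)\}^n.
\]
For every $n$, both inequalities are optimal up to the value of $c_n$. The same is true of the resulting inequality $\dim \HP_0(\cO_V^G,\cO_V)\leq c_n|G|^n$.
\end{corollary}

We do not determine the best dependence on $n$. In particular, we do not know whether the factor $2n$ in Theorem \ref{t:main} can be replaced by $2$ (Question \ref{q:two}), and \eqref{e:lagr} is often the better estimate when it applies.

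The paper is organized as follows. In \S \ref{s:hom}, we realize $\HP_0(\cO_V^G,\cO_V)$ as the zeroth homology of the derived version, studied by Fresse \cite{Fre}, of the Koszul--Brylinski complex \cite{Bry}. We allow coefficients in $\cD$-modules, and prove three lemmas about the homology. In \S \ref{s:top}, we resolve $\cO_V$ by $\cD$-modules, each of which lives on a locus where the stabilizer is constant, and prove the degree bounds. On such a locus the complex splits into a tangential factor, whose homology has a single weight, and a transverse factor, whose weights are controlled by the syzygy estimates of Derksen \cite{Der} and Chardin and Symonds \cite{CS}. The stratification by stabilizers is the one used in \cite{BEG,ES}. Bounding degrees through the local cohomology of a free complex is a standard technique in commutative algebra; see, e.g., \cite[\S 4]{CS}. In \S \ref{s:dim}, which is independent of the two preceding sections, we prove Theorem \ref{t:dim}. Finally, \S \ref{s:sharp} contains the cases of equality and the proof of Corollary \ref{c:fixed}.

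\section{Poisson homology with coefficients in $\cD$-modules}\label{s:hom}
In this section, $R$ and $R'$ denote finitely generated, nonnegatively graded commutative algebras with degree zero part $\CC$, equipped with Poisson brackets of degree $-2$. A \emph{graded Poisson module} over $R$ is a $\ZZ$-graded $R$-module $M$ with an action of the Lie algebra $R$, such that $\{r,-\}$ has degree $\deg r-2$ and
\[
\{r,sm\}=\{r,s\}m+s\{r,m\},\qquad \{rs,m\}=r\{s,m\}+s\{r,m\}.
\]
No finiteness condition is imposed on $M$.

\subsection{The derived Koszul--Brylinski complex}
We use dg Poisson algebras $Q=\bigoplus_{i\geq0}Q_i$ which carry a second, internal, grading, denoted by $\deg$. The differential $\partial$ has homological degree $-1$ and internal degree $0$. The bracket has homological degree $0$ and internal degree $-2$.

\begin{definition}
A \emph{model} of $R$ is a surjective quasi-isomorphism $Q\to R$ of such algebras, where $Q$ is free as a graded-commutative algebra on bihomogeneous generators. It is a \emph{free model} if, forgetting $\partial$, the algebra $Q$ is a free Poisson algebra $\Sym(\Lie(U))$ on a bigraded vector space $U$.
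\end{definition}

Free models exist: map a free Poisson algebra onto $R$, adjoin generators of homological degree one to kill the kernel, and then successively adjoin generators of homological degree $i+1$ to kill $H_i$. If $Q$ is a free model of $R$ and $Q'$ is any model of $R'$, then every graded Poisson homomorphism $R\to R'$ lifts to $Q\to Q'$. Indeed, the lift can be defined on generators by induction on homological degree, since $Q'\to R'$ is surjective with acyclic kernel.

For any model $Q$, the complex $L_R:=R\otimes_Q\Omega_Q$ of free graded $R$-modules represents the cotangent complex of $R$, since we are in characteristic zero \cite{Qui}. Given a graded Poisson module $M$, on which $Q$ acts through $R$, set
\[
C(Q;M):=M\otimes_Q\Sym_Q(\Omega_Q[1]).
\]
Here $[1]$ raises homological degree by one. The differential is $\partial+\delta$, where $\delta$ is the Koszul--Brylinski differential
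\begin{multline*}
\delta(m\otimes dq_1\cdots dq_j)=\sum_a(-1)^a\{q_a,m\}\otimes dq_1\cdots\widehat{dq_a}\cdots dq_j\\
+\sum_{a<b}(-1)^{a+b}\,m\otimes d\{q_a,q_b\}\,dq_1\cdots\widehat{dq_a}\cdots\widehat{dq_b}\cdots dq_j,
\end{multline*}
with the usual additional signs when some of the $q_a$ are odd. In other words, $C(Q;M)$ is the Chevalley--Eilenberg chain complex of the dg Lie algebra $Q$ with coefficients in $M$, modulo the Leibniz rule for $d$. We denote its homology by $H_*(Q;M)$. Define the \emph{weight} of $m\otimes dq_1\cdots dq_j$ to be
\[
\deg m+\sum_{a=1}^j(\deg q_a-2).
\]
Both $\partial$ and $\delta$ preserve weight. The following properties are immediate from the definition.
\begin{enumerate}
\item[(i)] $H_0(Q;M)=M/\{R,M\}$, and on this space weight is the same as degree.
\item[(ii)] Since $\Omega_Q$ is free over $Q$, the functor $C(Q;-)$ is exact.
\item[(iii)] The filtration by the number $j$ of factors $dq_a$ is finite in each homological degree. Its $j$-th graded piece is the complex $M\otimes_R\Sym^j_R(L_R[1])$, with the $R$-linear differential $\partial$.
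\item[(iv)] If $Q'$ is a model of $R'$ and $M'$ is a graded Poisson module over $R'$, then $Q\otimes Q'$ is a model of $R\otimes R'$, and $C(Q\otimes Q';M\otimes M')=C(Q;M)\otimes C(Q';M')$.
\end{enumerate}

\subsection{Coefficients which are bounded above}
For $i\geq1$, let
\[
P_i(R):=H_{i-1}(\CC\otimes_R L_R).
\]
These are finite-dimensional graded vector spaces, and $P_i(R\otimes R')=P_i(R)\oplus P_i(R')$. The spaces $P_1(R)$ and $P_2(R)$ record the minimal generators and the minimal relations of the commutative algebra $R$. The higher ones vanish when $R$ is a complete intersection. By Quillen's decomposition in characteristic zero \cite{Qui}, there is an isomorphism of bigraded vector spaces
\begin{equation}\label{e:quillen}
\Tor^R_*(\CC,\CC)\cong\Sym\Bigl(\bigoplus_{i\geq1}P_i(R)[i]\Bigr).
\end{equation}
In particular, $P_i(R)$ is a graded summand of $\Tor_i^R(\CC,\CC)$.

\begin{lemma}\label{l:bounded}
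Suppose that $P_i(R)$ vanishes above degree $i\rho+2$ for $1\leq i\leq k$, and that $M$ vanishes above degree $s$. Then, for every model $Q$ of $R$ and $0\leq i\leq k$, the space $H_i(Q;M)$ vanishes above weight $i\rho+s$.
\end{lemma}
\begin{proof}
The complex $L_R$ consists of free graded modules, is concentrated in nonnegative homological degrees, and has finitely generated homology modules. It is therefore homotopy equivalent to a minimal complex of free graded modules, whose term in homological degree $i-1$ is $R\otimes P_i(R)$. In characteristic zero, symmetric powers preserve homotopy equivalences. By (iii), it suffices to bound the weights in homological degree $i$ of
\[
M\otimes\Sym^j\Bigl(\bigoplus_{l\geq1}P_l(R)[l]\Bigr),
\]
where weight is internal degree minus $2j$. This part is spanned by elements $m\otimes u_1\cdots u_j$ with $u_a\in P_{i_a}(R)$ and $\sum_a i_a=i$. The weight of such an element is
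\[
\deg m+\sum_a(\deg u_a-2)\leq s+\sum_a i_a\rho=s+i\rho.\qedhere
\]
\end{proof}

\subsection{Homogeneous $\cD$-modules}
Let $W$ be a symplectic vector space, possibly zero, and let $\cD_W$ be the algebra of polynomial differential operators on $W$. We call a left $\cD_W$-module \emph{homogeneous} if the Euler vector field $\Eu=\sum_a z_a\partial_{z_a}$ acts diagonalizably with integer eigenvalues, and we grade it by these eigenvalues. It is then a graded Poisson module over $\cO_W$, with $\{f,m\}:=\xi_f m$, where $\xi_f=\{f,-\}$ is the Hamiltonian vector field of $f$. Submodules, quotients, and localizations at homogeneous polynomials of homogeneous modules are homogeneous. Note that $\cO_W$ is a model of itself.

\begin{lemma}\label{l:euler}
If $M$ is a homogeneous $\cD_W$-module, then $H_*(\cO_W;M)$ is concentrated in weight $-\dim W$.
\end{lemma}
\begin{proof}
Let $(z_a)$ be linear coordinates. On $C(\cO_W;M)=M\otimes\bigwedge W^*$, let $\varepsilon_a$ be left multiplication by $dz_a$, and let $\iota_a$ be the dual contraction. The brackets $\{z_a,z_b\}$ are constants, so $\delta=-\sum_a\xi_{z_a}\otimes\iota_a$. The $\xi_{z_a}$ form a basis of the constant vector fields. Let $(z'_a)$ be the dual basis of linear functions, and set $\eta:=-\sum_a z'_a\otimes\varepsilon_a$. On $M\otimes\bigwedge^jW^*$,
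\[
\delta\eta+\eta\delta=\sum_a z'_a\xi_{z_a}\otimes1+\sum_a1\otimes\iota_a\varepsilon_a=\Eu+\dim W-j.
\]
The weight of an element $m\otimes dz_{a_1}\cdots dz_{a_j}$ is $\deg m-j$. So, on the subcomplex of weight $w$, multiplication by $w+\dim W$ is null-homotopic.
\end{proof}

The last lemma will let us replace $G$ by a stabilizer.

\begin{lemma}\label{l:etale}
Let $R\subseteq R'\subseteq\cO_V$ be finitely generated graded Poisson subalgebras. Let $M$ be a homogeneous $\cD_V$-module on which a homogeneous $f\in\cO_V$ acts invertibly. Suppose that $\Spec R'\to\Spec R$ is \'etale at the image of every point $x\in V$ with $f(x)\neq0$ and $M_x\neq0$. Then, for a free model $Q$ of $R$ and any model $Q'$ of $R'$, there is a weight-preserving isomorphism $H_*(Q;M)\cong H_*(Q';M)$.
\end{lemma}
\begin{proof}
Lift the inclusion to $Q\to Q'$. The induced map $C(Q;M)\to C(Q';M)$ preserves weights and the filtrations of (iii), so it suffices to show that it is a quasi-isomorphism on graded pieces. Put $S:=\cO_V[f^{-1}]$. On the $j$-th graded piece, the map is $\Id_M\otimes_S\Sym^j_S(\theta[1])$, where
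\[
\theta: S\otimes_RL_R\to S\otimes_{R'}L_{R'}
\]
is the natural map. This is $S$-linear, so we may localize at a maximal ideal of $S$, i.e., at a point $x$ with $f(x)\neq0$. If $M_x=0$, both sides vanish. Otherwise, the relative cotangent complex $L_{R'/R}$ vanishes at the image of $x$, and the transitivity triangle shows that $\theta_x$ is a quasi-isomorphism. Its source and target are complexes of free modules in nonnegative homological degrees, so it is a homotopy equivalence. It remains one after taking symmetric powers and tensoring with $M_x$.
\end{proof}

\section{A bound on top degree using local cohomology}\label{s:top}
A subgroup $K\leq G$ is \emph{parabolic} if it is the stabilizer of a point of $V$. For such a subgroup we have $V=N_K\oplus V^K$, where $N_K:=(V^K)^\perp$ and both summands are symplectic. Setting $A_K:=\cO_{N_K}^K$, we obtain an isomorphism of graded Poisson algebras
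\[
\cO_V^K\cong A_K\otimes\cO_{V^K}.
\]
Let $\rho(G)$ be the least real number $\rho\geq0$ such that $P_i(A_K)$ vanishes above degree $i\rho+2$ for all parabolic $K$ and all $1\leq i\leq2n$. The goal of this section is to prove the following result and to deduce from it the inequalities of Theorem \ref{t:main}.

\begin{theorem}\label{t:rho}
$\topdeg\HP_0(\cO_V^G,\cO_V)\leq 2n(\rho(G)-1)$.
\end{theorem}

For the rest of the section, fix a free model $Q$ of $\cO_V^G$.

\subsection{Modules along which the stabilizer is constant}
\begin{definition}
Let $K$ be parabolic. A homogeneous $\cD_V$-module $M$ has \emph{type $K$} if
\begin{enumerate}
\item[(a)] every element of $M$ is killed by a power of the ideal of $V^K$; and
\item[(b)] there is a homogeneous $f\in\cO_V$, acting invertibly on $M$, such that every $x\in V$ with $f(x)\neq0$ and $M_x\neq0$ has stabilizer $K$.
\end{enumerate}
\end{definition}

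\begin{proposition}\label{p:type}
If $M$ has type $K$ and $j\leq2n$, then $H_j(Q;M)$ vanishes above weight $2n(\rho(G)-1)$.
\end{proposition}
\begin{proof}
Write $N=N_K$ and $W=V^K$, and let $Q_K$ be a model of $A_K$. The map $V/K\to V/G$ is \'etale at the image of each point with stabilizer $K$. By (b) and Lemma \ref{l:etale},
\[
H_*(Q;M)\cong H_*(Q_K\otimes\cO_W;M).
\]
By (a) and Kashiwara's equivalence \cite[Theorem 1.6.1]{HTT}, there is an isomorphism $M\cong\Delta_N\otimes M'$ of modules over $\cD_V=\cD_N\otimes\cD_W$. Here $\Delta_N:=\cD_N/\cD_NN^*$ is the delta-function module at the origin of $N$, and $M'\subseteq M$ is the $\cD_W$-submodule annihilated by $N^*$. The Euler vector field of $N$ acts on the class of $\partial^\alpha$ in $\Delta_N$ by $-\dim N-|\alpha|$. Thus $\Delta_N$ is homogeneous and vanishes above degree $-\dim N$. The Euler vector field of $W$ acts on $M'$ as that of $V$ plus $\dim N$. Hence $M'$ is homogeneous too, and the isomorphism respects degrees.

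Property (iv) now gives
\[
H_j(Q;M)\cong\bigoplus_{i=0}^jH_i(Q_K;\Delta_N)\otimes H_{j-i}(\cO_W;M').
\]
By Lemma \ref{l:bounded}, the weights of the first factor are at most $i\rho(G)-\dim N\leq2n\rho(G)-\dim N$. By Lemma \ref{l:euler}, the second factor has weight $-\dim W$. Since $\dim N+\dim W=2n$, the proposition follows.
\end{proof}

\subsection{A resolution of $\cO_V$}
We use a Cousin complex, chosen so that its terms are sums of modules of the above kind.

\begin{lemma}\label{l:cousin}
There are exact sequences of homogeneous $\cD_V$-modules
\[
0\to M_j\to E_j\to M_{j+1}\to0\qquad(0\leq j<2n)
\]
such that $M_0=\cO_V$, the module $M_{2n}$ has type $G$, and each $E_j$ is a finite direct sum of modules, each having type $K$ for some parabolic $K$.
\end{lemma}
\begin{proof}
We construct inductively a regular sequence $f_1,\ldots,f_{2n}$ of homogeneous polynomials of positive degree, and set
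\[
E_j:=M_j[f_{j+1}^{-1}],\qquad M_{j+1}:=E_j/M_j.
\]
As an $\cO_V$-module, $M_j$ is then the local cohomology module $\varinjlim_k\cO_V/(f_1^k,\ldots,f_j^k)$. Hence $f_{j+1}$ is a nonzerodivisor on $M_j$, and the sequences are exact.

Suppose that $f_1,\ldots,f_j$ have been chosen, with $j<2n$. Their zero set $Z_j$ is a cone of pure dimension $2n-j>0$. For each irreducible component $Z$ of $Z_j$, let $K_Z$ be the subgroup of $G$ fixing $Z$ pointwise. Let $Z'\subset Z_j$ be the union of the origin, the intersections of distinct components, and the sets $Z\cap V^g$, where $Z$ is a component and $g\notin K_Z$. This is a closed cone containing no component of $Z_j$. By homogeneous prime avoidance, we can choose a homogeneous $f=f_{j+1}$ which vanishes on $Z'$ but does not vanish identically on any component. Its degree is positive, and $Z_{j+1}$ has dimension $2n-j-1$, so the sequence remains regular.

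In $\cO_V[f^{-1}]$, the ideals of the components of $Z_j$ are pairwise comaximal. Every element of $E_j$ is killed by a power of their product. Therefore $E_j=\bigoplus_ZE_{j,Z}$, where $E_{j,Z}$ consists of the elements killed by a power of the ideal of $Z$. Each $E_{j,Z}$ is a $\cD_V$-submodule. We have $Z\subseteq V^{K_Z}$, and every point of the nonempty set $Z\cap\{f\neq0\}$ has stabilizer exactly $K_Z$. So $K_Z$ is parabolic and $E_{j,Z}$ has type $K_Z$.

Finally, $M_{2n}$ is supported at the origin, so it has type $G$, with $f=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rho}]
Let $d>2n(\rho(G)-1)$. By (ii), for $0\leq j<2n$ there is an exact sequence of weight $d$ parts
\[
H_{j+1}(Q;M_{j+1})_d\to H_j(Q;M_j)_d\to H_j(Q;E_j)_d.
\]
The last term is zero by Proposition \ref{p:type}, so the first map is surjective. Composing these maps and using (i), we obtain a surjection
\[
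H_{2n}(Q;M_{2n})_d\twoheadrightarrow H_0(Q;\cO_V)_d=\HP_0(\cO_V^G,\cO_V)_d.
\]
Its source is zero, again by Proposition \ref{p:type}.
\end{proof}

\subsection{Passing to the coinvariant algebra}\label{ss:coinv}
To estimate $\rho(G)$ we use the following theorem, which extends Derksen's bound \cite{Der} on the degrees of the relations among invariants.

\begin{theorem}[{\cite[Theorem 1.3]{CS}}]\label{t:cs}
Let a finite group $K$ act linearly on a finite-dimensional complex vector space $N$. Let $R=\cO_N^K$, and let $\tau$ be the least degree in which $\cO_N/R_+\cO_N$ vanishes. Then $\Tor_1^R(\CC,\CC)$ vanishes above degree $\tau$, and, for $i\geq2$, $\Tor_i^R(\CC,\CC)$ vanishes above degree $i(\tau+1)-2$.
\end{theorem}

\begin{proof}[Proof of the inequalities in Theorem \ref{t:main}]
Write $\tau=\tau(G)$. For parabolic $K$, the coinvariant algebra of $K$ acting on $N_K$ is $\cO_V/(\cO_V^K)_+\cO_V$. This is a quotient of $B_G$, so it vanishes in degree $\tau$. Set $\rho_0:=\tau+1-2/n$. Then $\rho_0\geq0$, $\tau\leq\rho_0+2$, and
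\[
i(\tau+1)-2\leq i\rho_0+2\qquad\text{for }i\leq2n.
\]
By \eqref{e:quillen} and Theorem \ref{t:cs}, $\rho(G)\leq\rho_0$. Theorem \ref{t:rho} therefore bounds the top degree by $2n(\rho_0-1)=2n\tau-4$.

Next, let $g_1,\ldots,g_{2n}\in\cO_V^G$ be a homogeneous regular sequence of degrees $d_i$. Since $V^G=0$, all $d_i$ are at least two. The complete intersection $\cO_V/(g_1,\ldots,g_{2n})$ has top degree $\sum_i(d_i-1)>0$, and in that degree it is spanned by the Jacobian determinant of the $g_i$. Since $G<\SL(V)$, the Jacobian is invariant, so it maps to zero in $B_G$. Hence
\begin{equation}\label{e:tau}
\tau(G)\leq\sum_{i=1}^{2n}(d_i-1),
\end{equation}
which gives the second inequality.
\end{proof}

The assertion about $n=1$ is proved in \S \ref{ss:sl2}. One can also dispense with the regular sequence of invariants.

\begin{corollary}
Suppose that the homogeneous invariants of degrees $1,\ldots,\sigma$ have no common zero other than the origin; for instance, suppose that they generate $\cO_V^G$. Then $\topdeg\HP_0(\cO_V^G,\cO_V)<4n^2\sigma$.
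\end{corollary}
\begin{proof}
The degree $\sigma$ part of the ideal $(\cO_V^G)_+\cO_V$ has no common zero other than the origin, so $2n$ generic elements of it form a regular sequence. Thus $\tau(G)\leq2n(\sigma-1)+1\leq 2n\sigma$.
\end{proof}

\begin{remark}
Let $\Gamma<\SL_2(\CC)$ be finite and nontrivial, and let $f,g\in\cO_{\CC^2}^\Gamma$ be a homogeneous regular sequence of degrees $a,b$. Let $G=\Gamma^n\rtimes S_n$ act on $V=(\CC^2)^n$. When $\Gamma$ is nonabelian, $V$ is irreducible, so \eqref{e:lagr} does not apply. The power sums $\sum_if(z_i)^k$ and $\sum_ig(z_i)^k$, for $1\leq k\leq n$, form a regular sequence of invariants. So the top degree is less than $(a+b)n^2(n+1)$. The same bound holds for every subgroup of $G$, since passing to a subgroup enlarges $\{\cO_V^G,\cO_V\}$.
\end{remark}

\section{A bound on dimension using the coinvariant algebra}\label{s:dim}
For $v\in V$, let $D_v$ be the derivative in the direction $v$. Let $J_v\subseteq\cO_V$ be the ideal generated by the $D_vf$ for $f\in\cO_V^G$, and put $R_v:=\cO_V/J_v$. The inequality $\dim\HP_0(\cO_V^G,\cO_V)\leq\dim R_v$ comes from \cite{BEG,ES}; see \cite[\S 1]{EGPRS}. We first record a truncated version of it, with the same proof. The new step is the comparison of $R_v$ with $B_G$.

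\begin{lemma}\label{l:Rv}
For all $v\in V$ and $d\geq0$, $\ \dim\HP_0(\cO_V^G,\cO_V)_{\leq d}\leq\dim(R_v)_{\leq d}$.
\end{lemma}
\begin{proof}
Let $\ell$ be the linear function such that $\{f,\ell\}=D_vf$ for all $f$. Let $\varphi$ be a functional on $\cO_V$ which vanishes on $\{\cO_V^G,\cO_V\}$ and above degree $d$, and define $\psi(h):=\varphi(he^\ell)$. This is a finite sum, $\psi$ also vanishes above degree $d$, and $\varphi\mapsto\psi$ is injective. For homogeneous $f\in\cO_V^G$ and $h\in\cO_V$,
\[
0=\varphi(\{f,he^\ell\})=\psi(hD_vf)+\psi(\{f,h\}).
\]
The degree of $\{f,h\}$ is one less than that of $hD_vf$. So, if $\psi$ vanishes below degree $k$, then it vanishes on $(J_v)_k$. Filter the space of these $\psi$ by the lowest degree in which they are nonzero. The associated graded space embeds into $\bigoplus_{k\leq d}(R_v)_k^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}]
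By the lemma, it suffices to show that $\dim(R_v)_{\leq d}\leq\dim(B_G)_{\leq d}$ for generic $v$. Write $(z,p)$ for a point of $V\times V$, using the same linear coordinates on the two factors, and consider
\[
\cR:=\CC[z,p]\Big/\Bigl((z)^{d+1}+\bigl((D_pf)(z):f\in\cO_V^G\bigr)\Bigr).
\]
Let $\cR_k$ be its part of degree $k$ in $z$, for $0\leq k\leq d$. This is a finitely generated $\CC[p]$-module whose fiber at $p=v$ is $(R_v)_k$. Its rank is therefore $\dim(R_v)_k$ for generic $v$.

Now view $\cR$ as a module over $\CC[q]$, where $q_i:=p_i-z_i$. The filtration by powers of the ideal $(z)$ has successive quotients $\cR_0,\ldots,\cR_d$, and on these quotients $q_i$ acts as $p_i$. So $\cR$ is finitely generated over $\CC[q]$, of rank $\dim(R_v)_{\leq d}$ for generic $v$. The rank is at most the dimension of the fiber at $q=0$, i.e., at $p=z$. By Euler's identity, $(D_zf)(z)=(\deg f)f(z)$ for homogeneous $f$. Hence this fiber is $B_G/(B_G)_{>d}$.
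\end{proof}

\subsection{Complex reflection groups}
By Haiman's theorem \cite{Hai}, the coinvariant algebra of $S_n$ acting diagonally on $\CC^n\oplus\CC^n$ has dimension $(n+1)^{n-1}$.

\begin{corollary}
For the following complex reflection groups $G<\GL_n<\Sp_{2n}$, the dimension of $\HP_0(\cO_V^G,\cO_V)$ is at most
\begin{gather*}
(n+2)^n\leq3^n|G|,\quad G=S_{n+1};\\
(2m)^n(n+1)^{n-1}\leq6^n|G|,\quad G=G(m,1,n),\ m\geq2.
\end{gather*}
\end{corollary}
\begin{proof}
In the first case, $\dim B_G=(n+2)^n$. In the second, put $t_i:=x_iy_i$ and $u_i:=x_i^m+y_i^m$. Then $\cO_V$ is free of rank $(2m)^n$ over the polynomial ring $\CC[t,u]$, and $\cO_V^G\supseteq\CC[t,u]^{S_n}$. Hence $\dim B_G\leq(2m)^n(n+1)^{n-1}$. Now apply Theorem \ref{t:dim}. The comparisons with $|G|$ follow from $(k+1)^k/k!=\prod_{i=1}^k(1+1/i)^i<3^k$.
\end{proof}

\begin{remark}
By \cite[Lemma 1.1]{EGPRS} and the discussion preceding it, the dimension is at least the number of elements of $G$ with no nonzero fixed vector. In the two cases this number is $n!$ and $\prod_{i=1}^n(im-1)$, and so it is at least $2^{-n}|G|$. Thus the dimension equals $|G|$ up to a factor exponential in the rank.
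\end{remark}

\section{Sharpness of the bounds}\label{s:sharp}
\subsection{Subgroups of $\SL_2(\CC)$ and their powers}\label{ss:sl2}
Let $\Gamma<\SL_2(\CC)$ be finite and nontrivial. Classically, $\cO_{\CC^2}^\Gamma$ has three generators, of degrees $a$, $b$, and $h=a+b-2$, and one relation, of degree $2h$. The first two generators can be chosen to form a regular sequence. The triple $(a,b,h)$ is $(2,m,m)$ for the cyclic group of order $m$, and $(4,m,m+2)$ for the dicyclic group of order $2m$. For the exceptional groups it is $(6,8,12)$, $(8,12,18)$, and $(12,20,30)$. By Alev and Lambre \cite{AL}, $\HP_0(\cO_{\CC^2}^\Gamma)$ has top degree $2h-4$; see also \cite[\S 5.1]{EGPRS}.

\begin{proposition}
For $G=\Gamma$, the top degree of $\HP_0(\cO_V^G,\cO_V)$ is $2\tau(G)-4$. For $G=\Gamma^n<\Sp_{2n}(\CC)$, we have $\rho(G)=h-1$, and the top degree is $2n(\rho(G)-1)$.
\end{proposition}
\begin{proof}
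By \eqref{e:tau}, $\tau(\Gamma)\leq h$. So the inequality of Theorem \ref{t:main} gives
\[
2h-4\leq\topdeg\HP_0(\cO_{\CC^2}^\Gamma,\cO_{\CC^2})\leq2\tau(\Gamma)-4\leq2h-4.
\]
Now let $G=\Gamma^n$. Since $\Gamma$ acts freely on $\CC^2\setminus\{0\}$, each $A_K$ is a tensor power of $\cO_{\CC^2}^\Gamma$. For nontrivial $K$, it follows that $P_1(A_K)$ has top degree $h$, that $P_2(A_K)$ has top degree $2h$, and that $P_i(A_K)=0$ for $i\geq3$. Hence $\rho(G)=h-1$. By the Leibniz rule, $\HP_0(\cO_V^G,\cO_V)$ is the $n$-th tensor power of $\HP_0(\cO_{\CC^2}^\Gamma,\cO_{\CC^2})$, so its top degree is $n(2h-4)$.
\end{proof}

This completes the proof of Theorem \ref{t:main}. It also shows that Theorem \ref{t:rho} is attained for every $n$ and every positive integer value of $\rho(G)$. Taking $\Gamma$ nonabelian, it is attained for every $n$ by groups which preserve no Lagrangian subspace.

\subsection{Growth in a fixed dimension}
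\begin{proof}[Proof of Corollary \ref{c:fixed}]
By Jordan's theorem, $G$ has an abelian subgroup $H$ whose index $k$ is bounded in terms of $n$. Choose symplectic coordinates $x_i,y_i$ in which $H$ is diagonal \cite[Lemma 6.1]{EGPRS}. The exponent $\nu$ of $H$ is the order of an element of $H$, so $\nu\leq\mu(G)$. A homogeneous $s\in\cO_V^H$ of positive degree is a root of $\prod_{g\in G/H}(T-gs)$, whose nonleading coefficients lie in $(\cO_V^G)_+$. So $s^k=0$ in $B_G$. Thus $B_G$ is a quotient of the complete intersection
\[
\cO_V/\bigl((x_iy_i)^k,\ (x_i^\nu+y_i^\nu)^k:1\leq i\leq n\bigr),
\]
whose Hilbert series is $(1+t+\cdots+t^{2k-1})^n(1+t+\cdots+t^{k\nu-1})^n$. It follows that
\[
\tau(G)\leq3nk\nu,\qquad\dim(B_G)_{\leq d}\leq(2k)^n\min\{d+1,k\nu\}^n.
\]
Theorems \ref{t:main} and \ref{t:dim} now give the two inequalities.

For $G=(\ZZ/m)^n$ with $m\geq2$, we have $\mu(G)=m$, and the Hilbert series of $\HP_0(\cO_V^G,\cO_V)$ is $(1+t^2+\cdots+t^{2(m-2)})^n$, by \cite[\S 5.1]{EGPRS} and the tensor decomposition above. So both inequalities are optimal up to a constant depending on $n$.

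It remains to find groups for which the dimension is of order $|G|^n$. Let $m$ be even, let $\zeta$ be a primitive $m$-th root of unity, and put $w_i:=2n+2i-1$ for $1\leq i\leq n$. These numbers are odd and distinct, and lie strictly between $2n$ and $4n$. Let $G$ be generated by
\[
g_1:(x_i,y_i)\mapsto(\zeta^{w_i}x_i,\zeta^{-w_i}y_i),\qquad g_2:(x_i,y_i)\mapsto(y_i,-x_i).
\]
Since $g_2g_1g_2^{-1}=g_1^{-1}$ and $g_2^2=-\Id=g_1^{m/2}$, we have $|G|\leq2m$.

Let $I:=(y_1,\ldots,y_n)$. A nonconstant $g_1$-invariant monomial $x^\alpha y^\beta$ of degree at most $m/(4n)$ satisfies $w\cdot\alpha=w\cdot\beta$. No $w_j$ is a sum of two or more of the $w_i$, even with repetitions. So such a monomial either is one of the $x_jy_j$, or lies in $I^2$ and has degree greater than two. Since $g_2$ negates each $x_jy_j$, every homogeneous $G$-invariant of positive degree at most $m/(4n)$ lies in $I^2$. Hence $\{\cO_V^G,\cO_V\}$ is contained in $I$ in all degrees up to $D:=\lfloor m/(4n)\rfloor-1$. For $m\geq4n$, we conclude that
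\[
\dim\HP_0(\cO_V^G,\cO_V)\geq\dim\CC[x_1,\ldots,x_n]_{\leq D}=\binom{D+n}{n}.
\]
This tends to infinity with $m$, and is at least $|G|^n$ times a positive constant depending only on $n$.
\end{proof}

\subsection{Dependence on the dimension}
The examples above do not show that the factor $2n$ in Theorem \ref{t:main} is needed, since $\tau(\Gamma^n)$ itself grows with $n$. We have not been able to answer the following question.

\begin{question}\label{q:two}
Is $\topdeg\HP_0(\cO_V^G,\cO_V)\leq2\tau(G)-4$ for every finite $G<\Sp(V)$ with $V^G=0$?
\end{question}

For $n=1$ this is Theorem \ref{t:main}. For a complex reflection group with degrees $d_1,\ldots,d_n$, it follows from \eqref{e:lagr}: the algebra $B_G$ surjects onto the coinvariant algebra of $Y$, so $\tau(G)-1\geq\sum_i(d_i-1)$. We close with one more case.

\begin{proposition}
If $G$ is abelian, then $\topdeg\HP_0(\cO_V^G,\cO_V)\leq2\tau(G)-4$.
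\end{proposition}
\begin{proof}
Choose symplectic coordinates in which $G$ is diagonal, and put $t_i:=x_iy_i$. Let $\varphi\neq0$ be a homogeneous functional vanishing on $\{\cO_V^G,\cO_V\}$. Bracketing with the invariants $t_i$ shows that $\varphi$ kills all monomials other than the $t^\alpha$. Let $\alpha$ be lexicographically largest with $\varphi(t^\alpha)\neq0$. It suffices to show that $x_1x^\alpha$ is nonzero in $B_G$, since then $2|\alpha|\leq2\tau(G)-4$.

Suppose not. Then some invariant monomial $x^\gamma\neq1$ divides $x_1x^\alpha$. Let $j$ be the least index with $\gamma_j>0$, and put $\beta:=\alpha+e_j$, where $e_1,\ldots,e_n$ is the standard basis of $\ZZ^n$. Then $x^\gamma$ divides $x^\beta$: this is clear if $j=1$, and otherwise $x^\gamma$ already divides $x^\alpha$. We have
\[
\{x^\gamma,x^{\beta-\gamma}y^\beta\}=\gamma_j\beta_j\,t^\alpha+\sum_{i>j,\ \gamma_i>0}\gamma_i\beta_i\,t^{\alpha+e_j-e_i}.
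\]
The exponents in the last sum are lexicographically larger than $\alpha$. Applying $\varphi$ gives $\varphi(t^\alpha)=0$, a contradiction.
\end{proof}

\end{document}
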